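\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\nn}{\mathbf{n}}
\DeclareMathOperator{\sgn}{sgn}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\title[Wetting and junctions in the Allen-Cahn limit]{Boundary wetting and junctions\\ in the singular limit of the Allen-Cahn equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mizuno and Tonegawa asked whether a limit energy measure of the Allen-Cahn equation, with the Neumann condition on a strictly convex domain, must stay off the boundary if it does so initially. We show that the answer is no in the unit ball of $\R^n$, for every $n\geq3$ and every double-well potential. The proof rests on a converse to Ilmanen's convergence theorem for rotationally symmetric mean curvature flows with junctions and integer multiplicities. Such a flow is an Allen-Cahn limit, and a limit of smooth embedded flows, if and only if the total multiplicity at each interior junction is even.
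\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$ be a smooth bounded domain with outer unit normal $\nu_\Omega$, and let $W$ be a double-well potential. This paper concerns the Allen-Cahn equation
\begin{equation}\label{AC}
 \partial_tu^\e=\Delta u^\e-\frac{W'(u^\e)}{\e^2}\ \ \text{in }\Omega,\qquad
 \nabla u^\e\cdot\nu_\Omega=0\ \ \text{on }\partial\Omega,
\end{equation}
and the limits $\mu_t$, as $\e\to0$, of the energy measures
\begin{equation*}
 \mu^\e_t:=\Big(\frac\e2|\nabla u^\e(\cdot,t)|^2+\frac{W(u^\e(\cdot,t))}\e\Big)\mathcal L^n\lfloor_\Omega .
\end{equation*}
In the absence of boundary, Ilmanen \cite{I} proved that $\mu_t$ is a mean curvature flow in Brakke's sense, and Tonegawa \cite{T} proved that it has integer density up to a constant factor. Mizuno and Tonegawa \cite{MT} carried the convergence up to the boundary of a strictly convex domain. Kagaya \cite{Kag} treated non-convex domains, and Edelen \cite{E} developed the resulting notion of free boundary Brakke flow. Thus every limit is a weak flow. Much less is known about which weak flows are limits.

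The question is most pressing at the boundary. The formulation in \cite{MT} has to allow $\mu_t$ to charge $\partial\Omega$, because stationary solutions can concentrate there \cite{MNW,MW}. On the other hand, a hypersurface lying close to a strictly convex wall is driven away from it at a definite speed. Mizuno and Tonegawa \cite[Section 8]{MT} therefore put forward as likely, and left open, the implication
\begin{equation}\label{conj}
 \mu_0(\partial\Omega)=0\quad\Longrightarrow\quad\mu_t(\partial\Omega)=0\ \text{ for all }t>0 .
\end{equation}
Its conclusion is the hypothesis under which their right angle condition takes the usual form. A hypothesis of the same kind is imposed in the work on general contact angles \cite{MSTTW}, where its failure is called wetting.

We prove that \eqref{conj} is false in the unit ball for every $n\geq3$ (Theorem \ref{thm:wet}). The initial interface has unit density, is smooth and embedded in $\Omega$, and reaches $\partial\Omega$ transversally. For $t>0$ the limit contains a band of $\partial\Omega$ whose area grows linearly. The two rims of the band are junctions, and each is pulled along the wall by two interior sheets.

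To produce this flow we need to know which junctions the scalar equation \eqref{AC} can sustain. We settle this for smooth rotationally symmetric flows with junctions (Theorem \ref{thm:conv}): parity is the only obstruction. The junctions may have any order, the sheets may have any multiplicities, and the angles are subject only to the balance of forces. For example, every such flow with $120$ degree triple junctions, counted twice, is a limit of \eqref{AC} and of smooth embedded mean curvature flows.

The closest earlier works are as follows. Smooth flows have long been known to be limits of \eqref{AC}; see \cite{KKR} for the Neumann problem. Bronsard and Stoth \cite{BS} found radial limits of higher multiplicity. Replacing a junction by a tower of small handles is a known method for minimal surfaces \cite{Tr,Kap,CT} and for self-shrinkers \cite{KKM,N}. These constructions are elliptic, and we are not aware of one for flows that are not solitons. The static model of our boundary layer is Edelen's observation \cite{E} that regular polygons inscribed in a circle are stationary and converge to the circle.

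There are two technical difficulties. First, a tower of period $\delta$ has unstable modes with growth rate $\delta^{-2}$, and it must survive for a time of order one while it travels and changes shape. We find an indefinite Lyapunov function, namely $\int H^2$ minus a multiple of the square of the unstable part of $H$. It is a smooth counterpart of the curvature estimate for networks in \cite{MNT}, and it allows us to select the initial surface by Wa\.zewski's topological method (compare \cite{V}) without any asymptotic expansion. Second, the layer must be held against the wall. We approximate it by sheets that bounce off the wall many times, like a billiard trajectory. These are found by a degree argument, whose compactness comes from a two-sided extremum principle for a quantity of Modica type \cite{Mo}.

Section 2 states the results, and Section 3 contains three preparatory facts. Section 4 describes the towers, Section 5 proves the Lyapunov estimate, and Section 6 desingularizes flows with junctions. Section 7 constructs the bouncing layer. The main theorems are proved in Section 8.

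\section{Preliminaries and main results}

\subsection{Basic notation}
From now on $n\geq3$ and $\Omega$ is the unit ball of $\R^n=\mathbb C\times\R^{n-2}$. We use the coordinates
\[
 e^{-y}(e^{i\varphi}\cos x,\ \vartheta\sin x),\qquad
 z=(x,y)\in D:=(0,\tfrac\pi2)\times[0,\infty),\quad\vartheta\in S^{n-3}.
\]
The sphere corresponds to $\partial D:=\{y=0\}$. A curve $\gamma\subset D$ generates a hypersurface $\hat\gamma$, whose area is a constant multiple of $\int_\gamma w$, where
\[
 w:=e^{-(n-1)y}w_0(x),\qquad w_0(x):=\cos x\,\sin^{n-3}x .
\]
Let $\tau$, $\nn$, $\kappa$ and $V$ be the tangent, normal, curvature and normal velocity of $\gamma$ in the flat metric of $D$. Then $\hat\gamma$ moves by mean curvature if and only if
\begin{equation}\label{law}
 e^{-2y}V=\kappa-\nabla\log w\cdot\nn .
\end{equation}
A \emph{smooth flow} is a smooth mean curvature flow of compact embedded hypersurfaces $M_t\subset\overline\Omega$ that meet $\partial\Omega$ orthogonally along $\partial M_t=M_t\cap\partial\Omega$. We write $\nu$ for its unit normal, $A$ for its second fundamental form and $H\nu$ for its velocity.

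\subsection{Setting of the problem}
As in \cite{MT}, $W\in C^3(\R)$ is non-negative with $W(\pm1)=0$ and $W''(\pm1)>0$, and $W'$ has exactly one zero in $(-1,1)$. Put $\sigma:=\int_{-1}^1\sqrt{2W}$. We consider sequences of solutions of \eqref{AC} with $\e\to0$, $|u^\e|\leq1$ and bounded initial energy. By \cite[Section 2.4]{MT}, along a subsequence $\mu_t^\e\rightharpoonup\mu_t$ on $\overline\Omega$ for all $t\geq0$. For a.e.\ $t$ the measure $\mu_t$ is rectifiable, and there is $h_b\in L^2(d\mu_tdt)$ with
\begin{equation}\label{fv}
 \int\operatorname{div}_{\mu_t}X\,d\mu_t=-\int h_b\cdot X\,d\mu_t
\end{equation}
for all $C^1$ fields $X$ tangent to $\partial\Omega$. For $0\leq\phi\in C^1$ with $\nabla\phi\cdot\nu_\Omega=0$,
\begin{equation}\label{brakke}
 \mu_t(\phi)\Big|_{t_1}^{t_2}\leq\int_{t_1}^{t_2}\!\!\int\big(-\phi|h_b|^2+\nabla\phi\cdot h_b+\partial_t\phi\big)\,d\mu_tdt .
\end{equation}
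Moreover, by the interior arguments of \cite{T,TT}, for a.e.\ $t$ the density of $\sigma^{-1}\mu_t$ in $\Omega$ is a.e.\ an odd integer on the reduced boundary of $\{\lim u^\e=1\}$ and an even integer elsewhere.

\begin{definition}
A weakly continuous family $\{\mu_t\}_{t\in[0,T]}$ of Radon measures on $\overline\Omega$ is an \emph{Allen-Cahn limit} if $\sigma^{-1}\mu^{\e}_t\rightharpoonup\mu_t$ for all $t\in[0,T]$ along some sequence of solutions as above. It is a \emph{smooth limit} if $\Hn\lfloor_{M^k_t}\rightharpoonup\mu_t$ for all $t\in[0,T]$ along some sequence of smooth flows.
\end{definition}

\subsection{Network flows}
\begin{definition}
A \emph{network flow} $\{\Gamma_t\}_{t\in[0,T]}$ consists of finitely many distinct vertices $v_j(t)\in D$ and regular curves $\gamma_i(\cdot,t):[0,1]\to D$ joining them, all smooth in $(s,t)$, together with multiplicities $m_i\in\{1,2,\dots\}$, such that the following hold.
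\begin{enumerate}
\item The open edges are embedded, disjoint from each other, from the vertices and from $\partial D$, and they move by \eqref{law}.
\item The unit tangents $\tau$ leaving a vertex are distinct. Each vertex either stays off $\partial D$ and carries at least three ends, or stays on $\partial D$ and carries at least one end, all transversal to $\partial D$. We put $E_j:=\R^2$ for an interior vertex and $E_j:=\R\times\{0\}$ for a boundary vertex.
\item At $v_j$, the sum $\sum m_i\tau$ over the ends is orthogonal to $E_j$.
\end{enumerate}
We write $\|\Gamma_t\|:=\sum m_i\Hn\lfloor_{\hat\gamma_i(t)}$.
\end{definition}

Condition (3) says that $\|\Gamma_t\|$ satisfies \eqref{fv}. By (2), the normals of the ends at $v_j$ satisfy
\begin{equation}\label{span}
 \sum(\nn\cdot e)^2\geq c|e|^2\qquad\text{for }e\in E_j .
\end{equation}

\subsection{Main results}
\begin{theorem}\label{thm:conv}
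For a network flow the following are equivalent.
\begin{enumerate}
\item $\|\Gamma_t\|$ is an Allen-Cahn limit.
\item $\|\Gamma_t\|$ is a smooth limit.
\item At every interior vertex, the sum of the multiplicities of the ends is even.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:wet}
There are $T>0$ and a family
\[
 \mu_t=\Hn\lfloor_{S^-_t\cup B_t\cup S^+_t},\qquad0\leq t\leq T,
\]
which is a smooth limit, and an Allen-Cahn limit for every $W$, with the following properties.
\begin{enumerate}
\item $S_t^\pm$ are disjoint smooth hypersurfaces, properly embedded in $\Omega$. Their sheets are $C^2$ up to $\partial\Omega$ and transversal to it.
\item $B_t\subset\partial\Omega$ is the band $\{y=0,\ q^0_-(t)\leq x\leq q^0_+(t)\}$, where $q^0_\pm(t)=\frac\pi4\pm t+o(t)$ and $q^0_-(t)<q^0_+(t)$ for $t>0$.
\end{enumerate}
In particular $\mu_0(\partial\Omega)=0$, while $\mu_t(\partial\Omega)>0$ for all $0<t\leq T$.
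\end{theorem}

\section{Smooth flows and parametrized networks}

\begin{lemma}\label{lem:diag}
If Allen-Cahn limits converge for each $t\in[0,T]$ to a weakly continuous family, then this family is an Allen-Cahn limit. The same holds for smooth limits.
\end{lemma}

\begin{proof}
Let $0<\phi\in C^2(\overline\Omega)$. For solutions of \eqref{AC} and for smooth flows, the integral of $\phi$ minus $Ct$ is non-increasing, where $C$ depends on $\phi$ and the mass (see \cite[Lemma 5.1]{MT}). Hence convergence to a continuous family on a countable dense set of times containing $0$ and $T$ implies convergence at all times. A diagonal argument concludes the proof.
\end{proof}

The next fact is essentially known. We deduce it from \cite{MT} in the form that we need.

\begin{proposition}\label{prop:AC}
Every smooth limit is an Allen-Cahn limit.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:diag} it suffices to treat a smooth flow $M_t$. Choose a smooth function $d$ on $\overline\Omega\times[0,T]$ with zero set $M_t$ and $\nabla d\neq0$ there. By orthogonality, $\nabla d\cdot\nu_\Omega$ is a smooth multiple of $d$ on $\partial\Omega$. After multiplying $d$ by a positive function we may assume that it vanishes. As initial data for \eqref{AC} take the standing wave composed with $\e^{-1}$ times the signed distance to $M_0$. Then $\mu_0=\sigma\Hn\lfloor_{M_0}$.

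Let $S$ be the projection onto a hyperplane. The quantity $\partial_td-S\cdot\nabla^2d$ vanishes when $d=0$ and $S\nabla d=0$, so it is $O(|d|+|S\nabla d|)$. Therefore
\[
 (\partial_t-S\cdot\nabla^2)d^4\leq C|d|^3(|d|+|S\nabla d|)-12d^2|S\nabla d|^2\leq Cd^4 .
\]
By \eqref{fv}, \eqref{brakke} and Gronwall's inequality, $\operatorname{spt}\mu_t\subset M_t$.

By the energy identity, the functions $\int_{-1}^{u^\e}\sqrt{2W}$ are bounded in $C^{1/2}([0,T];L^1)$, and their gradients are dominated by $\mu^\e_t$. A limit is thus locally constant off $M_t$, takes the values $0$ and $\sigma$, and is continuous in time. It equals $\sigma1_{\{d>0\}}$, and so $\mu_t\geq\sigma\Hn\lfloor_{M_t}$. Normal fields in \eqref{fv} give $h_b\cdot\nu=H$. Hence \eqref{brakke} with $\phi=1$ yields
\[
 \mu_t(\overline\Omega)\leq\sigma\Hn(M_0)-\sigma\int_0^t\!\!\int_{M_s}H^2=\sigma\Hn(M_t).\qedhere
\]
\end{proof}

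Following \cite{BR}, we construct networks from the system
\begin{equation}\label{param}
 e^{-2y}\partial_t\gamma_i=\frac{\partial_s^2\gamma_i}{|\partial_s\gamma_i|^2}-\nabla\log w(\gamma_i)+\alpha_i(s,t)\,\partial_s\gamma_i ,
\end{equation}
where the $\alpha_i$ are given smooth functions. We require that the ends at each vertex coincide, that boundary vertices lie on $\partial D$, and that the projection of $\sum\tau$ to $E_j$ equal a given force $F_j(t)$. Initial curves are \emph{compatible} if they satisfy these conditions and if the velocities given by \eqref{param} agree at each vertex and lie in $E_j$.

\begin{lemma}\label{lem:param}
Let $F_j\in C^{3/4}$. Compatible regular initial curves of class $C^{5/2}$ satisfying \eqref{span} have a solution in $C^{5/2,5/4}$ for a short time. A solution on $[0,T]$ satisfying \eqref{span} persists, is locally unique and varies continuously under small compatible perturbations of the data in these norms. If the $F_j$ are constant, it is smooth for $t>0$.
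\end{lemma}

\begin{proof}
By Solonnikov's theory \cite{So} and the implicit function theorem, it suffices to check the complementing condition. Freeze the coefficients at a vertex. A decaying solution with spectral parameter $\lambda\neq0$, $\operatorname{Re}\lambda\geq0$, whose ends coincide is $e\exp(-c\sqrt\lambda\,|\partial_s\gamma_i|s)$ on each end, with $e\in E_j\otimes\mathbb C$. The linearized force condition, multiplied by $\bar e$, gives $\sum|\nn\cdot e|^2=0$. Thus $e=0$ by \eqref{span}.
\end{proof}

\section{Saddle towers}

In Sections 4--6 we fix a network flow with all $m_i=1$ and with an even number of ends at each interior vertex. Let $k$ be a large integer and $\delta:=1/k$. All hypersurfaces, functions and maps in these sections respect the symmetries $\varphi\mapsto\varphi+2\pi\delta$, $\varphi\mapsto-\varphi$ and $O(n-2)$. Hypersurfaces are thus surfaces in $D\times\R/2\pi\delta\Z$. For $p\in v_j+E_j$ close to $v_j=(x_j,y_j)$ we use the blow-up coordinates
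\[
 Z=(z-p)/\delta,\qquad\theta=\varphi/\delta\in\R/2\pi\Z .
\]
As $\delta\to0$ and $p\to v_j$, the rescaled metric tends to the flat metric $e^{-2y_j}(|dZ|^2+\cos^2x_j\,d\theta^2)$.

We recall the theorems of Karcher \cite{Kar} and P\'erez-Traizet \cite{PT} for this metric. Given $2l$ distinct unit vectors of $\R^2$ with sum zero, there is a connected, properly embedded minimal surface of genus zero in $\R^2\times\R/2\pi\Z$ whose ends are asymptotic to flat half-cylinders in these directions. \emph{It is unique up to translation.} The ends converge exponentially. For $l=1$ the surface is flat. For $l\geq2$ it is a saddle tower, which we position to be even in $\theta$. Its part $\{0\leq\theta\leq\pi\}$ compactifies conformally to a closed disc, on which the Gauss map $N$ is smooth, with $N_3>0$ inside and $N_3=0$ on the boundary.

The following argument uses the conjugate Jacobi fields of \cite{MR,CR}.

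\begin{lemma}\label{lem:nondeg}
A bounded Jacobi field on a saddle tower that is even in $\theta$ comes from a translation in $Z$.
\end{lemma}

\begin{proof}
The field $u$ extends smoothly to the disc, where $\Delta u+|\nabla N|^2u=0$. The functions $u$, $N_1$ and $N_2$ satisfy the Neumann condition. The form $*(N\,du-u\,dN)$ is closed, and we write it as $dJ$. The components $J_1,J_2$ are constant on the boundary, and we take them to be zero there. One has $\Delta J\cdot N=0$ and $\nabla J\cdot\nabla N=0$. Hence $J\cdot N$ is a Jacobi field vanishing on the boundary, and so it is a multiple of the positive solution $N_3$. Adding a constant to $J_3$, we get $J\cdot N=0$. Orient the disc so that $N\times*dN=dN$. Then $N\times dJ=-u\,dN$, and
\[
 dN\times J=\big(J\cdot(N\times dN)\big)N=-*(J\cdot dN)\,N=*(N\cdot dJ)\,N=-N\,du .
\]
Thus $uN+N\times J$ is a constant vector, whose product with $N$ is $u$. Its third component vanishes by the Neumann condition.
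\end{proof}

By Lemma \ref{lem:nondeg} and the implicit function theorem, the even minimal surfaces with cylindrical ends near a tower form a $2l$-dimensional manifold. The map to the directions of the ends has rank $2l-2$, which is the dimension of the set of balanced directions. So the towers may be chosen to depend smoothly on the directions.

To an interior vertex we assign the tower $\TT_j(t)$ of its tangents. At a boundary vertex we first add the mirror images of the tangents in $\partial D$. By uniqueness, the reflection $Z_2\mapsto-Z_2$ maps the resulting tower to a translate. There is no shift by $\pi$ in $\theta$: the sectors between the ends are bounded alternately by curves in $\{\theta=0\}$ and in $\{\theta=\pi\}$, and the reflection preserves the two sectors containing the $Z_1$-axis. So we may take the tower even in $Z_2$, and we let $\TT_j(t)$ be its half $\{Z_2\geq0\}$.

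Let $\TT=\TT(t)$ be the disjoint union of the $\TT_j(t)$. We integrate on $\TT_j$ with the constant multiple of area that arises as the blow-up of $\delta^{-1}\Hn$. Functions on $\TT$ are even in $\theta$, and at boundary vertices they are extended evenly in $Z_2$. For $e\in E:=\bigoplus E_j$, let $\nu_e$ be the normal component of $e$ on $\TT$.

The operator $\Delta+|A|^2$ on $L^2(\TT)$ has finitely many positive eigenvalues. The eigenfunctions decay exponentially and are orthogonal to each $\nu_e$. Their number $I$ is the index of the Jacobi operator on the compactification. It does not depend on $t$, since the nullity there does not. Choose an orthonormal basis $\phi_1,\dots,\phi_I$ of their span, smooth in $t$. The operator acts on it by a symmetric matrix $\mathsf L(t)$ with eigenvalues in a fixed interval $[\lambda_0,\lambda_1]\subset(0,\infty)$.

\begin{lemma}\label{lem:form}
If $\int_\TT|\nabla f|^2+(1+|Z|)^{-2}f^2<\infty$, then
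\[
 \int_\TT\big(|\nabla f|^2-|A|^2f^2\big)+(\lambda_1+1)\sum_{l=1}^I\Big(\int_\TT f\phi_l\Big)^2\geq0,
\]
with equality only if $f=\nu_e$ for some $e\in E$.
\end{lemma}

\begin{proof}
The inequality holds with $\lambda_1$ in place of $\lambda_1+1$, by the spectral theorem for compactly supported $f$ and by a cutoff in general. In the case of equality, $\int f\phi_l=0$ for all $l$, and $f$ is a minimizer. So $f$ is a Jacobi field of finite Dirichlet energy. It extends to the compactification, and Lemma \ref{lem:nondeg} applies.
\end{proof}

We next define a model surface $\Sigma_t$. Near a vertex, write an edge as the graph of $g(s)=O(s^2)$ over its tangent ray, and write the corresponding end of $\TT_j$ as the graph of $g_\TT(s,\theta)$, $s\geq R_0$. Place the core of $\delta\TT_j$ at $v_j$, and join it to $\hat\Gamma_t$ by the graph of
\[
 \chi_1(s/\delta)\,g(s)+\chi_2(s)\,\delta\,g_\TT(s/\delta,\varphi/\delta).
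\]
Here $\chi_1$ increases from $0$ to $1$ on $[R_0,R_0+1]$, and $\chi_2$ is a fixed cutoff equal to $1$ near $0$. For small $\delta$, the surface $\Sigma_t$ is embedded and orthogonal to $\partial\Omega$. Since $g_\TT$ tends exponentially to a constant, $|H|\leq C$ on $\Sigma_t$. Also $\Hn\lfloor_{\Sigma_t}\rightharpoonup\|\Gamma_t\|$ as $\delta\to0$.

For $\beta\in\R^I$ with $|\beta|\leq2$, define $M_0^\beta$ in the same way as $\Sigma_0$, with $\TT(0)$ replaced by the normal graph of $\delta^{1/2}\sum(\mathsf L^{-1}\beta)_l\phi_l$ over it. The quadratic terms contribute $O(1)$ to the mean curvature, so
\begin{equation}\label{init}
 H=\delta^{-1/2}\sum\beta_l\phi_l+O(1)\quad\text{on }M_0^\beta .
\end{equation}
Fix $\Lambda_0$, independent of $\delta$, that bounds both $\int_{M_0^\beta}H^2$ and the Lipschitz constant of $t\mapsto\|\Gamma_t\|(\overline\Omega)$. Put
\[
 K:=2(\lambda_1+1)/\lambda_0,\qquad\Lambda:=\Lambda_0+K+1 .
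\]

\section{Estimate on the mean curvature}

Let $M_t$ be the free boundary flow starting from $M_0^\beta$. It is $C^{2,\alpha}$ up to $t=0$ and smooth for $t>0$, it depends continuously on $\beta$, and it exists while its curvature is bounded \cite{St}. Put $L:=\Delta+|A|^2$. Then $\partial_tH=LH$. Along $\partial M_t$, the conormal $\nu_\Omega$ is a principal direction and $\nabla H\cdot\nu_\Omega=H$. Unmarked integrals are taken over $M_t$. We have
\begin{equation}\label{H2}
 \frac d{dt}\int H^2=-2Q(H,H)-\int H^4,
\end{equation}
where
\[
 Q(f,g):=\int\big(\nabla f\cdot\nabla g-|A|^2fg\big)-\int_{\partial M_t}fg .
\]

Let $\mathbf d(t)$ be the infimum of $\|F-\mathrm{id}\|_{C^1}$ over diffeomorphisms $F$ of $\overline\Omega$ with $F(\Sigma_t)=M_t$. It is continuous in $(t,\beta)$. We call the flow \emph{admissible} on $[0,t^*]$ if
\[
 \mathbf d(t)\leq\eta\quad\text{and}\quad\int H^2\leq\Lambda\qquad\text{for }0\leq t\leq t^*.
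\]
In this section the flow is admissible. The constants $C$ and $c>0$ depend only on $\Gamma$, and $o(1)$ denotes a quantity that tends to zero uniformly as $(\eta,\delta)\to0$.

\subsection{Centers and weights}
In balls of radius $c\delta$, each $M_t$ is a graph of small slope. The local estimates for graphs \cite{EH,St}, and then the local maximum estimate for $\partial_tH=LH$ together with \eqref{init}, give
\begin{equation}\label{basic}
 \delta|A|+\delta^{3/2}[A]_{C^{1/2}}\leq C,\qquad|H|\leq C\delta^{-1/2}.
\end{equation}
For the second bound, note that the orbit of a piece of $M_t$ of size $\delta$ has measure comparable to $\delta$. Note also that $\mathcal H^{n-2}(\partial M_t)\leq C$. By \eqref{basic}, there are points $p_j$ within $C(\eta+\delta)$ of $v_j$ about which the blow-up of $M_t$ is $o(1)$-close to $\TT_j(t)$ in $C^2_{loc}$. This property determines $p_j$ up to $o(1)\delta$, as no nonzero translation in $E_j$ preserves $\TT_j$.

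A \emph{profile} $\Phi$ consists of one smooth function of $(Z,\theta,t)$ for each vertex, with the symmetries of $\TT_j$, decaying exponentially in $Z$ with all derivatives. We write $\Phi^\delta$ for the function on $\overline\Omega$ obtained from the blow-up coordinates at the $p_j$ and from cutoffs of fixed size around the $v_j(t)$. We put
\[
 \langle f,\Phi\rangle:=\delta^{-1}\int f\,\Phi^\delta .
\]
Fix profiles $\Phi_l$, and profiles $\Xi_e,\Theta_e$ linear in $e\in E$, such that on $\TT$
\[
 \Phi_l=\phi_l,\qquad\Xi_e=\exp(-\sqrt{1+|Z|^2})\,\nu_e,\qquad\Theta_e=0,\qquad\partial_\nu\Theta_e=\Xi_e .
\]
The derivative of $\langle1,\Theta_e\rangle$ with respect to $p=(p_j)$ in the direction $e'$ is $-\delta^{-1}(\int_\TT\Xi_e\nu_{e'}+o(1))$, which is a nondegenerate pairing. We can therefore fix the \emph{centers} $p_j(t)$ uniquely by requiring $\langle1,\Theta_e\rangle=0$ for all $e$. They are continuous in $(t,\beta)$. Define
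\[
 \rho:=\delta+\min_j|z-p_j|,\qquad\omega:=1+\frac\delta{\rho^2},\qquad Y^2:=1+\int\omega H^2,
\]
and $\|f\|_*^2:=\int(|\nabla f|^2+\rho^{-2}f^2)$. Then
\begin{equation}\label{weights}
 \int\omega\leq C,\qquad Y\leq C\delta^{-1/2},\qquad|\Phi^\delta|+\delta|\nabla\Phi^\delta|\leq C\delta\omega .
\end{equation}
For frozen $p$, the time derivative of $\langle1,\Theta_e\rangle$ is at most $C\delta^{-1}\int\omega(1+|H|)\leq CY/\delta$ in absolute value. Hence
\begin{equation}\label{pdot}
 |\dot p|\leq CY .
\end{equation}
It follows in the same way that, for any function $f$ and any profile $\Phi$,
\begin{equation}\label{ddt}
 \frac d{dt}\langle f,\Phi\rangle=\langle\partial_tf,\Phi\rangle+O\Big(\delta^{-1}Y\Big(\int\omega f^2\Big)^{1/2}\Big).
\end{equation}

For large $R$, the part of $M_t$ where $\rho\geq R\delta$ consists of one \emph{wing} for each edge. A \emph{cell} is the part of a wing over an interval of length about $\delta$.

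\begin{lemma}\label{lem:A}
We have $\int\omega^{-1}|A|^2\leq C$. Consequently $\int|A|\leq C$ and $\int|A||H|\leq CY$, and $\sup_{\rho\geq R\delta}\delta|A|\to0$ as $R\to\infty$ and $\delta\to0$.
\end{lemma}

\begin{proof}
For fixed $R$, the region $\rho\leq3R\delta$ is controlled by \eqref{basic}. The wings are covered by finitely many graphs $g(s,\varphi)$ of bounded slope and period $2\pi\delta$ in $\varphi$. On these $H=a^{ij}g_{ij}+O(1)$ with $a^{ij}$ uniformly elliptic. In two variables this implies
\[
 |\nabla^2g|^2\leq C(1+H^2)-C_0\det\nabla^2g
\]
with a constant $C_0$. For compactly supported $\chi(s)$, integration by parts and Wirtinger's inequality in $\varphi$ give
\[
 \Big|\iint\chi^2\det\nabla^2g\Big|=2\Big|\iint\chi\chi'g_{s\varphi}g_\varphi\Big|\leq2\delta\iint|\chi\chi'||\nabla^2g|^2 .
\]
Therefore
\[
 \int\chi^2|A|^2\leq C\int\chi^2(1+H^2)+C\delta^2\int(\chi')^2(1+|A|^2).
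\]
Away from the centers we use fixed cutoffs and \eqref{basic}. Near $p_j$, we measure $s$ from $p_j$ and take $\chi=\min(1,s/\sqrt\delta)$, cut off on $[R\delta,2R\delta]$ and at a fixed distance. The cutoff regions contribute a bounded amount by \eqref{basic}. Elsewhere $\chi^2$ is comparable to $\omega^{-1}$ and $\delta|\chi'|\leq\chi/R$, so the last term is absorbed for large $R$. This proves the first claim, and the next two follow from the Cauchy-Schwarz inequality. Finally, the mean of $\delta^2|A|^2$ over a cell is at most $C\delta\omega\leq C(\delta+R^{-2})$, and we use the H\"older bound in \eqref{basic}.
\end{proof}

\subsection{Decomposition of the mean curvature}
For $e\in E$ let $X_e$ be the vector field that equals $e_j$ in the variable $z$ near $v_j(t)$, cut off at a fixed distance. It is tangent to $\partial\Omega$. Put $f_e:=X_e\cdot\nu$. Since $\langle f_e,\Xi_{e'}\rangle$ is a nondegenerate pairing, we can write uniquely
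\begin{equation}\label{decomp}
 H=f_e+\psi,\qquad\langle\psi,\Xi_{e'}\rangle=0\ \text{ for all }e'\in E,
\end{equation}
and $|e|\leq CY$. The \emph{unstable part} of $H$ is the vector $b\in\R^I$ given by
\[
 b_l:=\delta^{1/2}\langle\psi,\Phi_l\rangle .
\]
As $\phi_l\perp\nu_e$, we have $\langle f_e,\Phi_l\rangle=o(1)|e|$. Thus \eqref{init} gives
\begin{equation}\label{b0}
 b(0)=\beta+o(1).
\end{equation}

\begin{lemma}\label{lem:Y}
We have $Y^2\leq C(1+\|\psi\|_*)$. Moreover, for every function $g$,
\begin{equation}\label{Qf}
 |Q(f_e,g)|\leq CY\Big(\int|H||\nabla g|+\int(1+|A|+H^2)|g|+\int_{\partial M_t}|g|\Big).
\end{equation}
\end{lemma}

\begin{proof}
Since $\rho\geq\delta$, we have $\int\delta\rho^{-2}H(f_e+\psi)\leq C|e|Y+C\|\psi\|_*$. Hence $Y^2\leq C(1+|e|^2+\|\psi\|_*)$. By \eqref{span}, for $C\delta\leq r\leq c$,
\[
 cr|e|^2\leq\int_{\rho\leq r}f_e^2\leq2\Lambda+2r^2\|\psi\|_*^2 .
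\]
Take $r=c/(1+\|\psi\|_*)$ if this is allowed, and use $|e|^2\leq C/\delta$ otherwise. In both cases $|e|^2\leq C(1+\|\psi\|_*)$.

From $L\nu=-\nabla H$ we get $Lf_e=-X_e\cdot\nabla H+O(|e|(1+|A|))$. On $\partial M_t$ we have $\nabla f_e\cdot\nu_\Omega=O(|e|)$, because $\nu_\Omega$ is principal and orthogonal to $X_e$. Now \eqref{Qf} follows by two integrations by parts. The second one, which removes the derivative from $H$, has no boundary term.
\end{proof}

\begin{lemma}\label{lem:coer}
If $\eta$ and $\delta$ are small, then
\[
 Q(\psi,\psi)+(\lambda_1+1)\delta^{-2}|b|^2\geq c\|\psi\|_*^2-C\int\psi^2 .
\]
\end{lemma}

\begin{proof}
We use only the orthogonality in \eqref{decomp}, so we may normalize $\|\psi\|_*=1$. The trace inequality at scale $\delta$ gives $\int_{\partial M_t}\psi^2\leq C\delta$. By the one-dimensional Sobolev inequality, the mean $\bar\psi$ of $\psi$ over a cell satisfies $\bar\psi^2\leq C\|\psi\|_{L^2}$ and $\bar\psi^2\leq C\rho$. So $\omega\bar\psi^2\leq C(\|\psi\|_{L^2}+\delta/\rho)$. Lemma \ref{lem:A} and the Poincar\'e inequality on each cell then give
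\begin{equation}\label{tail}
 \int_{\rho\geq2R\delta}|A|^2\psi^2\leq C\Big(\|\psi\|_{L^2}+R^{-1}+\sup_{\rho\geq R\delta}\delta^2|A|^2\Big).
\end{equation}
In particular $Q(\psi,\psi)\geq-C$.

If the lemma fails, there is a sequence with $\eta,\delta\to0$ and $\|\psi\|_{L^2}\to0$ along which the left-hand side has non-positive upper limit. After passing to a subsequence, $t$ converges, and $\delta^{-1/2}\psi$ converges in the blow-up coordinates, weakly in $W^{1,2}_{loc}$, to a function $f$ on $\TT$. By \eqref{tail} and Lemma \ref{lem:A}, $\int|A|^2\psi^2\to\int_\TT|A|^2f^2$. Also $\delta^{-1}b_l\to\int_\TT f\phi_l$. Lemma \ref{lem:form} shows that $f=\nu_e$ for some $e$, and \eqref{decomp} forces $f=0$. Thus $\int|\nabla\psi|^2\to0$. Hardy's inequality along the wings,
\[
 \int\rho^{-2}\psi^2\leq C\int|\nabla\psi|^2+C\delta^{-2}\int_{\rho\leq C\delta}\psi^2,
\]
now contradicts $\|\psi\|_*=1$.
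\end{proof}

\begin{proposition}[Lyapunov estimate]\label{prop:lyap}
If $\eta$ and $\delta$ are small, then for $t>0$
\begin{equation}\label{lyap}
 \frac d{dt}\Big(\int H^2-K|b|^2\Big)\leq C-cY^4 .
\end{equation}
Moreover $\frac d{dt}|b|^2>0$ whenever $|b|\geq\frac12$.
\end{proposition}

\begin{proof}
We first compute $\dot b$. Let $\Phi$ be a profile. By \eqref{basic}, \eqref{weights} and \eqref{Qf}, $|Q(f_e,\Phi^\delta)|\leq CY^2$. Hence \eqref{ddt} gives
\begin{equation}\label{HPhi}
 \frac d{dt}\langle H,\Phi\rangle=-\delta^{-1}Q(\psi,\Phi^\delta)+O(Y^2/\delta).
\end{equation}
For frozen $e$ we have $\partial_tf_e=-X_e\cdot\nabla H+O(|e|(1+|H|))$. An integration by parts and \eqref{ddt} show that
\begin{equation}\label{fPhi}
 \frac d{dt}\langle f_e,\Phi\rangle=\langle f_{\dot e},\Phi\rangle+O(Y^2/\delta).
\end{equation}
Put $U:=\min(\|\psi\|_*,\delta^{-1})$. In the blow-up coordinates we find
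\begin{equation*}
 |Q(\psi,\Phi^\delta)|\leq C\delta^{-1/2}U,\qquad
 Q(\psi,\Phi_l^\delta)=-\delta^{-3/2}(\mathsf Lb)_l+o(1)\,\delta^{-1/2}U .
\end{equation*}
Indeed, we move both derivatives onto the profile, which decays exponentially, and use that $M_t$ is $o(1)$-close to $\TT$ in $C^2_{loc}$. We then bound $\psi$ either through $\|\psi\|_*$ or by $|\psi|\leq C\delta^{-1/2}$. The boundary terms are of lower order, since profiles are even in $Z_2$.

With $\Phi=\Xi_{e'}$, the identities \eqref{HPhi} and \eqref{fPhi} yield $|\dot e|\leq C(\delta^{-3/2}U+Y^2/\delta)$. With $\Phi=\Phi_l$, the contribution of $\dot e$ is $o(1)|\dot e|$. Since $\delta^{1/2}Y\leq C$, we obtain
\[
 \dot b=\delta^{-2}\mathsf Lb+\delta^{-1}\big(o(1)U+O(Y)\big),
\]
and therefore
\begin{equation}\label{bdot}
 \frac d{dt}|b|^2\geq\lambda_0\delta^{-2}|b|^2-o(1)U^2-CY^2 .
\end{equation}
The second claim follows from $U\leq\delta^{-1}$ and $Y^2\leq C\delta^{-1}$.

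Next write $Q(H,H)=Q(\psi,\psi)+Q(f_e,g)$ with $g=H+\psi$. Here $|g|\leq2|H|+CY$ and $|\nabla g|\leq2|\nabla\psi|+CY(1+|A|)$, and $\int_{\partial M_t}|g|\leq C(Y+\|\psi\|_*)$. By \eqref{Qf} and Lemma \ref{lem:A},
\[
 |Q(f_e,g)|\leq CY\Big(\|\psi\|_*+Y^2+\Big(\int H^4\Big)^{1/2}\Big).
\]
Insert this and Lemma \ref{lem:coer} into \eqref{H2}, and note that $\int\psi^2\leq CY^2$. The term with $\int H^4$ is absorbed by the last term of \eqref{H2}. By Lemma \ref{lem:Y} the remaining errors are at most $C(1+\|\psi\|_*^{3/2})$. Thus
\[
 \frac d{dt}\int H^2\leq-c\|\psi\|_*^2+2(\lambda_1+1)\delta^{-2}|b|^2+C .
\]
Subtracting $K$ times \eqref{bdot} and using Lemma \ref{lem:Y} again, we obtain \eqref{lyap}.
\end{proof}

\section{Desingularization of network flows}

We now fix $\eta$ small and let $\delta\to0$.

\begin{lemma}\label{lem:improve}
Consider flows that are admissible and satisfy $|b|\leq1$ on intervals $[0,t^*]\subset[0,T]$. As $\delta\to0$, we have $\sup_{[0,t^*]}\mathbf d\to0$ uniformly among such flows. For small $\delta$ we also have $\int H^2<\Lambda$ on $[0,t^*]$.
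\end{lemma}

\begin{proof}
We argue along an arbitrary sequence of such flows with $\delta\to0$, passing to subsequences freely.

\emph{Step 1: the limit is $\Gamma_t$.} By \eqref{lyap} and \eqref{pdot}, $\dot p$ is bounded in $L^4(0,t^*)$. The wings are Lipschitz graphs. Their velocity is bounded in $L^2$, and so is their curvature on $\{\rho\geq\sqrt\delta\}$, by Lemma \ref{lem:A}. Hence the surfaces converge, uniformly in time, to a rotationally symmetric network whose edges solve \eqref{law} and are $C\eta$-close in $C^1$ to those of $\Gamma_t$. The convergence holds also as varifolds, since $\{\rho\leq r\}$ has area at most $Cr$. The bound $\int H^2\leq\Lambda$ thus implies that the limit is balanced at its vertices.

Parametrize each limit edge as $\gamma+\xi$ with $\xi=u\nn+\zeta\tau$. Here $\gamma,\nn,\tau$ refer to $\Gamma_t$, the function $\zeta$ is affine in $s$, and $\xi$ equals the displacement of the vertex at each end. Then $|\xi|+|\xi_s|\leq C\eta$ and $\xi_t\in L^4_tL^2_s$, and $\xi=0$ at $t=0$. By \eqref{span}, $|\zeta|+|\zeta_s|\leq C\|u\|_\infty$, where norms are taken over all edges. The motion law and the balance of forces give
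\[
 \sum\int_0^1\Big(e^{-2y}w\,(\gamma_t\cdot\nn)(\xi\cdot\nn)|\gamma_s|+w\,\tau\cdot\xi_s+(\nabla w\cdot\xi)|\gamma_s|\Big)ds=0 .
\]
The same identity holds for the curves $\gamma+\xi$, with their tangent $\tilde\tau$ and the same test field $\xi$. Subtract the two. We use $\xi_t\cdot\nn=u_t+O(|\xi|)$ and $(\tilde\tau-\tau)\cdot\xi_s\geq c(\xi_s\cdot\nn)^2$. All other terms are $O\big((1+|\xi_t|)(|\xi|+|\xi_s|)|\xi|\big)$. Thus
\[
 \frac d{dt}\sum\int_0^1e^{-2y}w\,u^2|\gamma_s|\,ds+c\|u_s\|_2^2\leq C(1+\|\xi_t\|_2^2)\|u\|_\infty^2 .
\]
The right-hand side is at most $c\|u_s\|_2^2+C(1+\|\xi_t\|_2^4)\|u\|_2^2$. Gronwall's inequality gives $\xi=0$.

\emph{Step 2: $\mathbf d\to0$.} Take any convergent sequence of times in $[0,t^*]$. By Lemma \ref{lem:A},
\[
 \int_{R\delta\leq\rho\leq r}|A|\leq C(R^{-1}+r)^{1/2},
\]
and $\delta|A|$ is small on $\{\rho\geq R\delta\}$. The first fact controls the oscillation of the $\varphi$-averaged slope of a wing near a center. The second controls the oscillation of the slope on each cell. On $\{\rho\geq r\}$ the averaged graphs converge in $C^1$ by Step 1 and their $W^{2,2}$ bound. Hence on $\{\rho\geq R\delta\}$ the slope of the wings relative to $\hat\Gamma_t$ tends to zero uniformly, as $\delta\to0$ and then $R\to\infty$.

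By \eqref{basic}, the blow-ups at $p_j$ converge to a properly embedded minimal surface, which we reflect if $v_j\in\partial D$. It is homeomorphic to the tower. Its ends are periodic minimal graphs whose slope over the tangent rays of $\Gamma_t$ tends to zero, so they are asymptotic to half-cylinders in these directions. By \cite{PT} the limit is a translate of the tower. There is no shift in $\theta$, as the limit is even in $\theta$ and $\eta$ is small.

Now move $\Sigma_t$ by a diffeomorphism that is a translation near each vertex and matches the towers. By Step 1 this diffeomorphism tends to the identity in $C^1$. Over the moved surface, $M_t$ is a graph whose slope, and whose height divided by $\rho$, tend to zero uniformly. Since $\Sigma_t$ has a tubular neighborhood of width $c\rho$, it follows that $\mathbf d(t)\to0$.

\emph{Step 3: the bound on $H$.} By Step 2, $\Hn(M_t)\to\|\Gamma_t\|(\overline\Omega)$ uniformly. Fix $a>0$. Since $\frac d{dt}\Hn(M_t)=-\int H^2$, for small $\delta$ and every $t\leq t^*$ there is $t'\in[t-a,t]$ with $\int_{M_{t'}}H^2\leq\Lambda_0+\frac12$. (If $t\leq a$, take $t'=0$.) By \eqref{lyap}, $\int_{M_t}H^2\leq\Lambda_0+\frac12+K+Ca$, which is less than $\Lambda$ for small $a$.
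\end{proof}

\begin{proposition}\label{prop:desing}
If all $m_i=1$ and every interior vertex has an even number of ends, then $\|\Gamma_t\|$ is a smooth limit.
\end{proposition}

\begin{proof}
Let $\delta$ be small. By Lemma \ref{lem:improve} and \eqref{basic}, the flow from $M_0^\beta$ exists and is admissible, with strict inequalities, as long as $t\leq T$ and $|b|\leq1$. We claim that for some $\beta$ we have $|b|<1$ on all of $[0,T]$. This is trivial if $I=0$. Otherwise suppose not, and let $t(\beta)\in[0,T]$ be the first time at which $|b|\geq1$. By the second claim of Proposition \ref{prop:lyap}, $t(\beta)$ is continuous. Thus
\[
 \beta\longmapsto b(t(\beta))/|b(t(\beta))|
\]
maps the ball $\{|\beta|\leq2\}$ continuously to $S^{I-1}$. By \eqref{b0} it is close to $\beta/|\beta|$ on the boundary, which is impossible.

For the selected flows, Lemma \ref{lem:improve} gives $\Hn\lfloor_{M_t}\rightharpoonup\|\Gamma_t\|$ for all $t\in[0,T]$. Each flow continues slightly beyond $T$, and a small shift in time makes it smooth at $t=0$.
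\end{proof}

\section{A layer bouncing along the boundary}

\subsection{The two junctions}
Choose smooth simple loops $\gamma^\pm$ based at $(\frac\pi4,0)$ and otherwise contained in $\{\pm(x-\frac\pi4)>0,\ y>0\}$. Let the two tangents leaving the base point have $x$-components $\pm\frac13$ and $\pm\frac23$. Choose the second derivatives at the ends so that \eqref{param}, with $\alpha_i=0$, gives the velocity $(\pm1,0)$ there. We evolve each loop separately by Lemma \ref{lem:param}, with force $F=(\pm1,0)$. Denote the solutions by $\gamma^\pm_t$ and their vertices by $(q^0_\pm(t),0)$.

Fix $T$ so small that on $[0,T]$ we have $|\dot q^0_\pm\mp1|\leq\frac12$, the end tangents remain close to the initial ones, and the open loops remain embedded in $\{\pm(x-q^0_\pm)>0,\ y>0\}$. One more smallness condition on $T$, depending only on $n$, appears below. Let $\mu_t$ be the measure of unit density generated by the two loops and the segment $[q^0_-(t),q^0_+(t)]\times\{0\}$.

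\begin{proposition}\label{prop:layer}
For every small $t_0>0$ there are network flows on $[4t_0,T-3t_0]$, with all $m_i=1$ and with only boundary vertices, whose measures converge to $\mu_t$ for every $t$ in this interval.
\end{proposition}

In the rest of this section, constants may depend on $t_0$. Let $\KK$ be the set of pairs $q=(q_-,q_+)$ with $\|q_\pm-q^0_\pm\|_{C^{5/4}[0,T]}\leq t_0/10$. With the $C^1$ topology it is compact and convex. For $q\in\KK$ and $t\in[t_0,T]$ we have $\pm\dot q_\pm>0$ and $t_0/2\leq q_+-q_-\leq4T$.

\subsection{The equation of the layer}
We look for a layer $y=|h(x,t)|$, where
\begin{equation}\label{layer}
 e^{-2|h|}h_t=\frac{h_{xx}}{1+h_x^2}+(\log w_0)'h_x+(n-1)\sgn h,\qquad h(q_\pm(t),t)=0,
\end{equation}
for $q_-(t)<x<q_+(t)$ and $t>t_0$. Where $h=0$, we allow $\sgn h$ to take any value in $[-1,1]$. Away from the zeros of $h$, \eqref{layer} is \eqref{law}. At a simple zero, the graph of $|h|$ has a balanced boundary vertex. The nonlinearity has the unstable sign, as in \cite{MoW}.

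Put $s:=(x-q_-)/(q_+-q_-)$, and extend $h$ to be odd and $2$-periodic in $s$. Let $N$ be large, and let $\triangle$ be the open simplex of all $\ell\in(0,1)^N$ with $\sum\ell_i=1$. With $s_i:=\ell_1+\dots+\ell_i$, we take the initial data
\begin{equation}\label{h0}
 h(\cdot,t_0)=(-1)^i\,\frac{\ell_i}N\sin\frac{\pi(s-s_{i-1})}{\ell_i}\qquad\text{on }[s_{i-1},s_i].
\end{equation}

By a solution we mean one that lies in $W^{2,1}_p$ for all $p<\infty$ and satisfies $|h|,|h_x|\leq1$. Solutions exist on $[t_0,T]$. To see this, smooth the nonlinearities. While $|h|,|h_x|\leq1$, the equation reads $h_t=ah_{xx}+G$ with $a\geq\frac12$ and $|G|\leq C_1(n)$. Let $\phi(r):=2C_1r(8T-r)$. The functions
\[
 \pm\big(h(x',t)-h(x,t)\big)-\phi(x'-x),\qquad x\leq x',
\]
are initially non-positive if $N$ is large. They remain so by the maximum principle; when $x$ or $x'$ is an endpoint, we use that the interval expands. Thus $|h|,|h_x|\leq\frac12$ if $T$ is small. Since $h_s$ solves an equation in divergence form with bounded data, it is H\"older continuous, and the $W^{2,1}_p$ estimates apply \cite{LSU}. We can then remove the smoothing. These estimates hold for all solutions. They are independent of $N$, $\ell$ and $q$ away from $t=t_0$, and they hold up to $t_0$ locally uniformly in $\ell\in\triangle$. The function $h$ itself is uniformly H\"older continuous up to $t_0$.

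Call a solution \emph{regular} on $[t_0,t']$ if $h$ and $h_x$ have no common zero there. Its zeros then move continuously, and none is created or lost. Let $\ell(t)\in\triangle$ be the lengths of its nodal intervals in $0\leq s\leq1$.

A regular solution $h$ is unique among all solutions. Indeed, if $\tilde h$ is another, then the set where $\sgn h\neq\sgn\tilde h$ has length at most $C\|h-\tilde h\|_\infty$ at each time. Write the principal term of \eqref{layer} as $(\arctan h_x)_x$, and test the difference of the equations with $v=\int_{\tilde h}^he^{-2|r|}dr$. This gives $\frac d{dt}\|v\|_2^2+c\|v_x\|_2^2\leq C\|v\|_\infty^2$, so $v=0$.

By uniqueness and compactness, the set $\mathcal O$ of all $(\ell,q,t')\in\triangle\times\KK\times[t_0,T]$ for which the solution is regular on $[t_0,t']$ is relatively open, and $h$ depends continuously on these parameters. Define
\[
 \mathcal S:=\{(\ell,q,t')\in\mathcal O:\ \ell(t')=\bar\ell\},\qquad\bar\ell:=(\tfrac1N,\dots,\tfrac1N),
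\]
and
\[
 P:=\tfrac12h_x^2+(n-1)|h| .
\]

\subsection{A priori estimates}
\begin{lemma}\label{lem:scale}
For $a_0>0$ there is $C$, independent of $N$, with the following property. Let $(\ell,q,t')\in\mathcal S$ and $t_0+a_0\leq t_*\leq t'$. Then for all $s_*$ and all $r\geq P(s_*,t_*)^{1/2}$,
\[
 |h|\leq Cr^2\quad\text{on }\ C_r:=\{|s-s_*|\leq r,\ |t-t_*|\leq r^2,\ t_0\leq t\leq t'\}.
\]
\end{lemma}

\begin{proof}
Suppose that along a sequence the maximum $\mathsf m$ of $r^{-2}\sup_{C_r}|h|$ over these $r$ tends to infinity. Let $r$ attain it, so that $r\to0$. The functions
\[
 v(s,t):=h(s_*+rs,t_*+r^2t)/(\mathsf mr^2)
\]
have supremum $1$ on the unit cylinder and grow at most quadratically. Both $v$ and $v_s$ tend to zero at the origin. The lower order terms in their equations are $O(1/\mathsf m)$, and the leading coefficient tends to a constant $a>0$. So a subsequence converges, together with $v_s$, to a nonzero solution of $v_t=av_{ss}$ for $t\leq t_\infty:=\lim(t'-t_*)/r^2\in[0,\infty]$. By Liouville's theorem the limit is a nonzero multiple of $s^2+2at$.

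The approximating functions therefore have two zeros near $\pm\sqrt{2a}$ at $t=-1$. These zeros persist, and they remain in a bounded interval. If $t_\infty>0$, this is impossible, because the limit has no zeros for $t>0$. If $t_\infty=0$, then at the final time the two zeros are at distance $o(1)$, while there is no zero in $[1,2]$. This contradicts $\ell(t')=\bar\ell$.
\end{proof}

\begin{lemma}\label{lem:P}
Let $u\in W^{2,1}_{p,loc}$, for all $p<\infty$, solve $u_t=u_{xx}+(n-1)\sgn u$ on $\R\times(-1,t_\infty]$, where $t_\infty\geq0$. Suppose that $P=\frac12u_x^2+(n-1)|u|$ satisfies $P\geq1=P(0,0)$. Then $u(\cdot,0)$ has at least two zeros. If $t_\infty>0$, it has infinitely many.
\end{lemma}

\begin{proof}
Write $n'=n-1$. In the sense of distributions,
\[
 P_x=u_xu_t,\qquad P_t-P_{xx}=(2n'\sgn u-u_t)\,u_t .
\]
Let $\mathcal Z:=\{x:P(x,0)=1\}$. Where $u_x\neq0$, the function $P$ solves a linear equation with drift in $L^p_{loc}$. By the strong minimum principle, such points of $\mathcal Z$ are interior points.

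If $u_x\neq0$ on all of $\mathcal Z$, then $\mathcal Z=\R$. This is absurd, since a solution of $\frac12u_x^2+n'|u|=1$ on $\R$ has critical points. So $\mathcal Z$ contains a critical point. At any such point we may assume $x=0$ and $u=1/n'$. Nearby $u$ is smooth, and at the point $n'u_t=P_t\leq0$, so $u_{xx}\leq-n'$. Since $\frac12u_x^2\geq1-n'u$, the function $u(\cdot,0)$ decreases to zero on both sides. This proves the first claim.

If $t_\infty>0$, then $u_t=0$ at this point. The function $v:=u-1/n'+n'x^2/2$ is caloric nearby and vanishes to parabolic order at least $3$ at the origin, and
\[
 0\leq P-1=n'(v-xv_x)+\tfrac12v_x^2 .
\]
Suppose that $v$ vanishes to a finite order $d$. Its leading part is a caloric polynomial $v_d$ with $v_d(x,0)=ax^d$, $a\neq0$. As $2d-2>d$, we get $v_d-x\partial_xv_d\geq0$ for all $(x,t)$. At $t=0$ this forces $d$ to be even and $a<0$. But then $v_d(0,t)<0$ for $t>0$, a contradiction. Hence $v(\cdot,0)=0$ near $0$, by analyticity in $x$. So $\mathcal Z$ is open, and $\mathcal Z=\R$. Then $u_{xx}=-n'\sgn u$ at $t=0$, and $u(\cdot,0)$ is periodic and changes sign.
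\end{proof}

\begin{lemma}\label{lem:compact}
For each large $N$, the set $\mathcal S$ is compact.
\end{lemma}

\begin{proof}
Take a sequence in $\mathcal S$ with limit $(\ell,q,t')\in\overline\triangle\times\KK\times[t_0,T]$. We may assume that the solutions $h_k$ converge to some $h$.

Suppose first that $\ell\in\partial\triangle$. If $t'=t_0$, then $h(\cdot,t_0)$ vanishes at the $N+1$ points $i/N$, although by \eqref{h0} it has at most $N$ zeros in $[0,1]$. So $t'>t_0$. At least two zeros of $h_k(\cdot,t_0)$ converge to one point $s_*$. As $r\to0$, the functions $r^{-1}h(s_*+rs,t_0+r^2t)$ subconverge to a Lipschitz solution $v$ of a uniformly parabolic equation $v_t=av_{ss}$. The convergence is in $C^1_{loc}$ in $s$ for $t>0$. The initial value of $v$ is $a's$ or $a'|s|$, with $a'=\pm\pi/N$. Comparison with linear functions gives $v=a's$ in the first case, and $v/a'>|s|$ for $t>0$ in the second. Thus, for small $r$ and large $k$, the function $h_k$ does not vanish on $\{s_*\pm r\}\times[t_0,t_0+r^2]$, and it has at most one zero between $s_*\pm r$ at time $t_0+r^2$. This contradicts its regularity.

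Hence $\ell\in\triangle$, and $P$ has a uniform positive lower bound for a short time after $t_0$. It remains to bound $P$ from below up to the final time. Suppose that the space-time minimum $r_k^2$ of $P$ tends to zero. Rescale $h_k$ about a minimum point, dividing $x$ by $r_k$, and $t$ and $h_k$ by $r_k^2$. By Lemma \ref{lem:scale}, a subsequence converges to a function $u$ as in Lemma \ref{lem:P}. The zeros of $u$ are simple, so there are at most $2N$ of them at each time. Hence $t_\infty=0$. But at the final time the zeros of $h_k$ are $1/N$ apart in $s$, so $u(\cdot,0)$ has at most one zero. This contradicts Lemma \ref{lem:P}.
\end{proof}

The layer pulls its endpoints along $\partial D$ with force $1-g_\pm$, where
\[
 g_\pm(t):=1-\big(1+h_x(q_\pm(t),t)^2\big)^{-1/2}.
\]

\begin{lemma}\label{lem:small}
As $N\to\infty$, uniformly over $(\ell,q,T)\in\mathcal S$,
\[
 \sup_{2t_0\leq t\leq T}\|h(\cdot,t)\|_{C^1}\to0,\qquad\|g_\pm\|_{C^{3/4}[2t_0,T-t_0]}\to0 .
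\]
\end{lemma}

\begin{proof}
Let $\mathcal E(t):=\int_{q_-}^{q_+}\big(e^{-(n-1)|h|}\sqrt{1+h_x^2}-1\big)w_0\,dx$. By \eqref{layer},
\[
 \mathcal E'\leq-c\int h_t^2\,dx-\sum_\pm|\dot q_\pm|\,w_0(q_\pm)\,g_\pm .
\]
By \eqref{h0}, $\mathcal E(t_0)\leq CN^{-2}$. Since $\ell(T)=\bar\ell$, we have $|h(\cdot,T)|\leq C/N$ and $\mathcal E(T)\geq-C/N$. So $\iint h_t^2\leq C/N$, and $h\to0$ in $L^2$ uniformly in time. The first claim follows from the H\"older bound on $h_x$.

Let $r=r(t):=P^{1/2}$ at an endpoint, and rescale about this point at scale $r$, dividing $h$ by $r^2$. By Lemma \ref{lem:scale} the rescaled solution is bounded on the unit cylinder, independently of $N$. Its slope is therefore uniformly H\"older continuous, and it is bounded away from zero on a smaller cylinder of fixed size. There $\sgn h$ is constant on the inner side of the endpoint. Since $\dot q\in C^{1/4}$, the boundary Schauder estimate bounds the rescaled solution in $C^{5/2,5/4}$. Scaling back,
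\[
 |r(\tilde t)^2-r(t)^2|\leq Cr(t)^{1/2}|\tilde t-t|^{3/4}\qquad\text{if }|\tilde t-t|\leq cr(t)^2 .
\]
If $r(\tilde t)\leq r(t)$, the same inequality is trivial for $|\tilde t-t|\geq cr(t)^2$. As $\sup r\to0$ and $g_\pm=1-(1+2r^2)^{-1/2}$, the second claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:layer}]
Fix a cutoff $\chi(t)$ supported in $[2t_0,T-t_0]$ and equal to $1$ on $[3t_0,T-2t_0]$. For $(\ell,q,T)\in\mathcal S$, evolve the loops $\gamma^\pm$ with the forces $(\pm(1-\chi g_\pm),0)$. Let $\Psi(\ell,q)$ be the pair of $x$-coordinates of their vertices. By Lemmas \ref{lem:param} and \ref{lem:small}, for large $N$ this is defined and lies in $\KK$. The map $\Psi$ is continuous, by compactness and local uniqueness. Extend it to a continuous map $\triangle\times\KK\to\KK$ by Dugundji's theorem.

On the slice of $\mathcal O$ at $t'$, consider for $0\leq a\leq1$ the map
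\[
 (\ell,q)\longmapsto\big(\ell-\ell(t')+\bar\ell,\ (1-a)q^0+a\Psi(\ell,q)\big),
\]
with values in the convex set $\{\sum\ell_i=1\}\times\KK$. All its fixed points lie in the compact set $\mathcal S$. The fixed point index \cite{GD} is therefore independent of $(a,t')$. For $a=0$ and $t'=t_0$ the map is constant, so the index is $1$. Hence there is a fixed point for $a=1$ and $t'=T$.

For this fixed point, the loops and the graph of $|h|$ have the same endpoints, and the loops lie outside the strip $q_-<x<q_+$. While $\chi=1$ the forces at these endpoints are balanced. Near each vertex, including the interior zeros of $h$, the edges are $W^{2,1}_p$ graphs $x=f_i(y,t)$. They solve parabolic equations with smooth coefficients, coupled at $y=0$ by
\[
 f_1=f_2=\cdots,\qquad\sum\partial_yf_i\big/\sqrt{1+(\partial_yf_i)^2}=0 .
\]
These conditions are complementing, as in Lemma \ref{lem:param}. Difference quotients in $t$ and the $L^p$ estimates of \cite{So} show that the $f_i$ are smooth. We have thus obtained a network flow on $[4t_0,T-3t_0]$. By Lemmas \ref{lem:param} and \ref{lem:small}, its measures converge to $\mu_t$ as $N\to\infty$.
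\end{proof}

\section{Proof of main theorems}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
Proposition \ref{prop:AC} shows that (2) implies (1). Assume (1). By the parity statement in Section 2.2, for a.e.\ $t$ the limit phase changes across an edge exactly when its multiplicity is odd. The phase changes an even number of times along a small circle around an interior vertex. This gives (3).

Assume (3). Choose $\alpha_i$ so that $\gamma_i$ solves \eqref{param}, and replace $\gamma_i$ by $m_i$ identical edges. This is a solution with $F_j=0$, and by Lemma \ref{lem:param} it extends slightly beyond $T$. Fix a nonzero $\chi\in C_c^\infty(0,1)$ with $\chi\geq0$. For small $a>0$, perturb the initial copies to
\[
 \gamma_i+a\,l\,\chi(s)\,\nn,\qquad l=1,\dots,m_i .
\]
These data are compatible, so Lemma \ref{lem:param} gives nearby solutions. Two copies of an edge have the same endpoints. Write them as graphs as in Step 1 of Lemma \ref{lem:improve}. Their difference solves a linear parabolic equation with zero boundary values. By the strong maximum principle and Hopf's lemma, for $t>0$ the open edges are disjoint and their end tangents are distinct. So on $[a,T+a]$ we have a network flow to which Proposition \ref{prop:desing} applies. We shift time by $a$, let $a\to0$ and use Lemma \ref{lem:diag} to obtain (2).
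\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wet}]
Let $\mu_t$ be the family of Section 7.1, and put $S_t^\pm:=\hat\gamma_t^\pm\cap\Omega$. Properties (1) and (2) hold by construction. By Propositions \ref{prop:desing} and \ref{prop:layer} and Lemma \ref{lem:diag}, the family $\{\mu_{t+4t_0}\}_{0\leq t\leq T/2}$ is a smooth limit for every small $t_0$. Letting $t_0\to0$, we see that $\{\mu_t\}_{0\leq t\leq T/2}$ is a smooth limit. By Proposition \ref{prop:AC} it is an Allen-Cahn limit for every $W$.
\end{proof}

\section{Final remarks}

Theorem \ref{thm:wet} shows that the boundary measure in the formulations of \cite{MT} and \cite{E} cannot be removed by assuming that it is initially absent. This is so even for limits of smooth embedded flows, each of which obeys the strong maximum principle. Strict convexity drives a single sheet away from the wall, but a sheet attached to the wall by very many small necks can stay there.

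The approximating flows are highly unstable, and their topology is unbounded. Also, the initial surface in Theorem \ref{thm:wet} has a junction on $\partial\Omega$. We do not decide whether \eqref{conj} holds when the initial surface is embedded up to $\partial\Omega$ and orthogonal to it. The case $n=2$ is also left open, since the towers need a third dimension.

Rotational symmetry keeps the number of unstable modes bounded and separates them from the rest of the spectrum. Without it, the handles can slide along a junction, and one expects this gap to close. It would be interesting to know whether parity remains the only obstruction in that case.

\end{document}
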